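\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\es}{\,\lrcorner\,}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sy}{\mathrm{Sym}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\om}{\omega}
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{rem}[defi]{Remark}

\title{Twistor forms on quaternion--K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a quaternion--K\"ahler manifold of dimension $4m\ge8$ and non--zero scalar curvature, compact or not, we prove that twistor $p$--forms are parallel for $3\le p\le 4m-3$ and that Killing $p$--forms are parallel for $p\ge2$. We also classify twistor $2$--forms locally, and twistor forms of degree $2\le p\le 4m-2$ on all compact quaternion--K\"ahler manifolds.

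\medskip\noindent
2020 {\it Mathematics Subject Classification}. Primary 53C26, 53C29
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with twistor (or conformal Killing) forms on quaternion--K\"ahler manifolds $M^{4m}$, $m\ge2$. These are the forms whose covariant derivative is determined by their differential and co--differential. The co--closed ones are called Killing forms.

Moroianu and Semmelmann \cite{ms} proved that Killing forms of degree at least $2$ are parallel when $M$ is compact. David and Pontecorvo \cite{dp} then showed that $\HP^m$ is the only compact example with a non--parallel twistor $2$--form. Without compactness, David \cite{d} prolonged the twistor equation for those $2$--forms which are assumed to lie in $\Sy^2H\oplus\Sy^2E$. To our knowledge, general twistor forms of degree $3\le p\le 4m-3$ have not been determined, even on $\HP^m$. The problem is mentioned for Wolf spaces in \cite[Section 2]{dp}, and the recent classification on compact symmetric spaces \cite{ms26} is confined to degree $2$.

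We solve the problem in every degree, with no global hypothesis, when the scalar curvature is non--zero. Our main result is that twistor $p$--forms are parallel for $3\le p\le 4m-3$ (Theorem \ref{main}). In degree $2$ there are exactly two classes of solutions (Theorem \ref{two}). Those of the first class are quadratic in parallel sections of a natural connection on $H\oplus E$. Those of the second live on quaternion--K\"ahler quotients of projective spaces by one--parameter groups, such as the orbifolds of Galicki and Lawson \cite{gl}. It follows that the theorem of \cite{ms} holds locally (Theorem \ref{kill}). We also obtain the full classification on compact manifolds, Ricci--flat ones included (Theorem \ref{comp}). Non--compact Ricci--flat manifolds are not classified here, and Theorems \ref{main} and \ref{kill} fail for them.

The proof replaces the integral arguments of \cite{ms,dp} by a pointwise one. We evaluate the integrability condition of the twistor equation on complex null planes on which the quaternionic Weyl tensor vanishes. Together with the Lefschetz decomposition, this forces a twistor form to be $\Sp(1)$--invariant, apart from four cases which are examined separately.

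Sections 2 and 3 collect the facts needed about twistor forms and quaternion--K\"ahler manifolds. The integrability condition is analyzed in Section 4 and the main result is proved in Section 5. Section 6 is devoted to $2$--forms and Section 7 to Killing forms and compact manifolds. The compact Ricci--flat case is treated in the Appendix.

\section{Twistor Forms and Null Planes}

Let $(M^n,g)$ be a connected Riemannian manifold, with curvature $R_{X,Y}=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and a local orthonormal frame $\{e_i\}$. We identify vectors with $1$--forms, and $2$--forms with skew endomorphisms by $u(X,Y)=g(uX,Y)$. A skew endomorphism $A$ acts on forms by $(Au)(Z_1,\dots,Z_p)=-\sum_i u(\dots,AZ_i,\dots)$. Tensors are extended complex linearly.

\begin{defi}
A $p$--form $u$ is a \emph{twistor form} if there are forms $\alpha,\beta$ with
\begin{equation}\label{tw}
\nabla_Xu=X\es\alpha+X\wedge\beta\qquad\text{for all }X.
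\end{equation}
It is a \emph{Killing form} if this holds with $\beta=0$.
\end{defi}

For $1\le p\le n-1$ the right hand side determines $\alpha$ and $\beta$, and one has $\alpha=\frac1{p+1}du$ and $\beta=-\frac1{n-p+1}\delta u$. The Hodge star preserves twistor forms and exchanges the closed and the co--closed ones \cite{s}. Differentiating \eqref{tw} gives
\begin{equation}\label{curv}
R_{X,Y}u=Y\es\nabla_X\alpha-X\es\nabla_Y\alpha+Y\wedge\nabla_X\beta-X\wedge\nabla_Y\beta .
\end{equation}

Fix a point $o$, and write $T=T_oM\otimes\mathbb C$ and $\Lambda^p=\Lambda^pT^*$, with $p\ge2$. A \emph{null pair} is a pair of vectors spanning an isotropic subspace of $T$. Let $\mathcal N$ be the space of all $\Theta\in\Lambda^2\otimes\Lambda^p$ such that
$$\Theta_{X,Y}(X,Y,Z_1,\dots,Z_{p-2})=0$$
for every null pair $X,Y$ and all $Z_i$ orthogonal to $X$ and $Y$. Put
$$K(R):=\{u\in\Lambda^p : Ru\in\mathcal N\},\qquad (Ru)_{X,Y}:=R_{X,Y}u.$$
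All four terms on the right of \eqref{curv} vanish on such arguments. This proves the following form of the well--known integrability condition (cf. \cite{s,ba}).

\begin{lem}\label{int}
The value of a twistor form at any point lies in $K(R)$.
\end{lem}

\section{Curvature and Forms on Quaternion--K\"ahler Manifolds}

From now on $M$ has dimension $n=4m\ge8$ and holonomy contained in $\Sp(1)\cdot\Sp(m)$. Let $J_1,J_2,J_3=J_1J_2$ be the local almost complex structures and $\om_a$ their $2$--forms. We have $T=H\otimes E$, where $H$ and $E$ have dimensions $2$ and $2m$ and carry symplectic forms $\epsilon$ and $\sigma$. Writing $hx$ for $h\otimes x$, the metric is $g(hx,ly)=\epsilon(h,l)\sigma(x,y)$. Representations and their associated bundles are denoted by the same symbol.

We identify $\Sy^2E$ with $\spp(E)$ by $(x\cdot y)z=\sigma(x,z)y+\sigma(y,z)x$, and similarly for $H$. For $\eta\in\spp(E)$ we put $\eta(x,y)=\sigma(\eta x,y)$. The curvature decomposes as follows \cite{sa,ksw}:
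\begin{equation}\label{R}
R=W-\lambda R^0,\qquad R^0=R^H+R^E,\qquad \lambda=\frac{\mathrm{scal}}{8m(m+2)}.
\end{equation}
Here $\lambda$ is constant,
$$R^H_{hx,ly}=\sigma(x,y)\,h\cdot l,\qquad R^E_{hx,ly}=\epsilon(h,l)\,x\cdot y,\qquad W_{hx,ly}=\epsilon(h,l)W_{x,y},$$
and $W(x,y,z,t):=\sigma(W_{x,y}z,t)$ is totally symmetric. In real terms,
\begin{equation}\label{real}
R^H_{X,Y}=\sum_a\om_a(X,Y)\,\om_a,\qquad 2R^E_{X,Y}=X\wedge Y+\sum_aJ_aX\wedge J_aY.
\end{equation}

We shall use the local operators
$$d_a=\sum_iJ_ae_i\wedge\nabla_{e_i},\quad \delta_a=-\sum_iJ_ae_i\es\nabla_{e_i},\quad \Lambda_a=\tfrac12\sum_iJ_ae_i\es e_i\es ,$$
and the relation $[\Lambda_a,X\wedge]=J_aX\es$. Since $\sum_iR_{e_i,J_ae_i}=-4m\lambda J_a$, equation \eqref{curv} shows that a twistor form satisfies
\begin{equation}\label{trace}
\delta_a\alpha-d_a\beta=2m\lambda\,J_au .
\end{equation}

Fix a basis $h,h'$ of $H$ with $\epsilon(h,h')=1$. The subspaces $V=h\otimes E$ and $V'=h'\otimes E$ are isotropic and dual to each other. A form has \emph{type} $(r,s)$ if it lies in $\Lambda^rV^*\otimes\Lambda^sV'^*$. Define $N,\bar N\in\spp(H)$ by $Nh'=h$, $\bar Nh=h'$ and $Nh=\bar Nh'=0$. On forms of type $(r,s)$, the operator $N$ lowers $r$ by one, $\bar N$ raises $r$ by one, and $[\bar N,N]=r-s$. The subspace $\Sy^2H\subset\Lambda^2$ is spanned by the forms $\om_+,\om_0,\om_-$ of types $(2,0),(1,1),(0,2)$ given by
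$$\om_+(hx,hy)=\om_-(h'x,h'y)=\sigma(x,y),\qquad \om_0(hx,h'y)=-\tfrac12\sigma(x,y).$$
They satisfy
$$N\om_+=2\om_0,\quad N\om_0=\om_-,\quad \bar N\om_-=2\om_0,\quad\bar N\om_0=\om_+ .$$
We often omit the wedge sign next to these forms.

Two standard facts will be used repeatedly.
\begin{itemize}
\item[(L)] If $\om$ is a symplectic form in dimension $2d$, multiplication by $\om^i$ is injective on $l$--forms for $i+l\le d$. This applies to $\om_0$ with $d=2m$. It applies to $\om_\pm$ with $d=m$, where $l$ is the degree along $V$, resp. $V'$.
\item[(W)] Since $T\cong E\oplus E$ under $\Sp(m)$, the coordinates of all weights of $\Lambda^p$ have absolute value at most $2$.
\end{itemize}

\begin{lem}\label{lef}
Let $t\ge1$ and let $v$ be of type $(r,s)$ with $r\ge t-1$. Suppose that $v(X_1,\dots,X_t,Z_1,Z_2,\dots)=0$ whenever the $X_i$ lie in $V$ and the $Z_l$ are orthogonal to all $X_i$. Then $v$ is divisible by $\om_0^{r-t+1}$. The same holds with the roles of $V$ and $V'$ exchanged.
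\end{lem}

\begin{proof}
The hypothesis defines a $\mathrm{GL}(V)$--submodule of $\Lambda^rV^*\otimes\Lambda^sV$. The latter is the sum of the pairwise non--isomorphic irreducible Lefschetz summands $\om_0^j\wedge P^{r-j,s-j}$, where $P$ denotes primitive forms and $r+s-j\le2m$. So it suffices to show that a summand with $r-j\ge t$ violates the hypothesis.

Take dual bases $X_i$ of $V$ and $X_i'$ of $V'$. Let $\theta$ be the product of the coordinate forms belonging to $X_1,\dots,X_{r-j},X'_{r-j+1},\dots,X'_{r+s-2j}$. It is primitive. The form $\om_0^j\theta$ is non--zero on these vectors together with $j$ further pairs $X_i,X'_i$, and all the vectors involved are orthogonal to $X_1,\dots,X_t$.
\end{proof}

\section{Algebraic Results}

In this section we work at one point and assume $\lambda\ne0$ and $2\le p\le2m$. Put $K=K(R)$ and $K_0=K(R^0)$. Since $R$ is $\Sp(1)$--invariant, $K$ is an $\Sp(1)$--module. We first list its possible highest weight vectors.

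\begin{lem}\label{list}
Let $u\in K$ be non--zero of type $(r,s)$, with $k:=r-s\ge1$ and $\bar Nu=0$. Then one of the following holds:
\begin{itemize}
\item[(i)] $p=2$ and $k=2$;
\item[(ii)] $p=3$ and $k=1$;
\item[(iii)] $p=4$ and $u=\om_+\eta$ with $\eta\in\Sy^2E$;
\item[(iv)] $p=6$, $k=2$ and $Nu=\om_0^2\,\bar N\zeta$, where $\zeta\neq0$ has type $(0,2)$ and $\om_-^2\zeta=0$.
\end{itemize}
\end{lem}

\begin{proof}
Put $v=Nu$, so that $\bar Nv=ku$ and $N^kv=0$. Any two vectors $X=hx$ and $Y=hy$ form a null pair, and \eqref{R} gives $R_{X,Y}=-2\lambda\sigma(x,y)N$. Hence $v$ satisfies the hypothesis of Lemma \ref{lef} with $t=2$, first when $\sigma(x,y)\ne0$ and then for all $x,y$ by continuity. Therefore $k\le3$ and
$$v=\om_0^j\eta,\qquad \eta\ne0\text{ of type }(1,3-k),\qquad p=2j+4-k .$$

{\bf Case 1: $j\ge k$.} Then $p\ge5$, so $m\ge3$. The form $\zeta=N\eta$ has type $(0,4-k)$, so $N\zeta=0$. Expanding $N^k(\om_0^j\eta)=0$ and cancelling $\om_0^{j-k}$ by (L), we get
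\begin{equation}\label{A}
(j-k+1)\,\om_-^k\eta+k\,\om_-^{k-1}\om_0\zeta=0 .
\end{equation}
Applying $N$ gives $\om_-^k\zeta=0$. Applying $\bar N$ to this last equation gives $2k\,\om_-^{k-1}\om_0\zeta+\om_-^k\bar N\zeta=0$. We compare with \eqref{A} and cancel $\om_-^k$, which (L) allows since $m\ge3$. The result is
$$2(j-k+1)\eta=\bar N\zeta .$$
In particular $\zeta\ne0$. As $N\bar N\zeta=(4-k)\zeta$, we find $2(j-k+1)=4-k$. Thus $k=j=2$, and (iv) holds after rescaling $\zeta$.

{\bf Case 2: $j<k$.} The pairs $(k,j)=(2,0)$ and $(1,0)$ give (i) and (ii). Three pairs remain.

If $(k,j)=(2,1)$, consider the element $h\mapsto h'$, $h'\mapsto-h$ of $\mathrm{SL}(H)$. It acts by $-1$ on the zero weight space of $\Sy^2H$, hence on $v$ and on $\om_0$. By (L) it fixes $\eta$. The space of $(1,1)$--forms is $\Sy^2E\oplus(h\cdot h'\otimes\Lambda^2E)$, so $\eta\in\Sy^2E$. Then $2u=\bar Nv=\om_+\eta$, which is (iii).

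If $(k,j)=(3,2)$, then $m\ge3$ and $0=\bar N^2v=2\om_+^2\eta$, contradicting (L).

If $(k,j)=(3,1)$, then $3u=\om_+\eta$, and applying $N$ yields $\om_0\eta=\om_+N\eta$. Given $z$, choose $x,y$ orthogonal to $z$ with $\sigma(x,y)=1$. Evaluation on $(hx,hy,h'z)$ gives $\eta(hz)=0$, a contradiction.
\end{proof}

To study these four cases we need some control of $W$. On any $\Sp(m)$--module, let $\Pi$ be the projection onto the sum of the isotypical components of types $\Lambda^a_0E$, $0\le a\le m$.

\begin{lem}\label{pi}
One has $\Pi K\subset K_0$.
\end{lem}

\begin{proof}
By (W), the module $\Lambda^p\otimes\Lambda^a_0E$ has no weight with a coordinate equal to $4$, so it does not contain $\Sy^4E$. By self--duality, $\Sy^4E\otimes\Lambda^p$ does not contain $\Lambda^a_0E$. The map $(W,u)\mapsto Wu$ is equivariant, hence $\Pi(Wu)=0$. The space $\mathcal N$ and the tensor $R^0$ are $\Sp(m)$--invariant. So for $u\in K$ we get $-\lambda R^0\Pi u=\Pi(Ru)\in\mathcal N$.
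\end{proof}

\begin{lem}\label{quartic}
Let $\eta\in\spp(E)$ satisfy $W(x,y,y,\eta y)=0$ whenever $\sigma(x,y)=0$, and define $q$ on $E\setminus\{0\}$ by $W(x,y,y,\eta y)=-\sigma(x,y)q(y)$. If $q=0$, then $W(\cdot,\cdot,\cdot,\eta\,\cdot)=0$. Otherwise $\eta$ is invertible and there is a constant $c\ne0$ with
$$q(y)=c\,\sigma(\eta^{-1}y,y),\qquad W(y,y,y,y)=3c\,\sigma(\eta^{-1}y,y)^2 .$$
\end{lem}

\begin{proof}
Differentiating $W(y,y,y,\eta y)=0$ in the direction $x$ gives
$$W(y,y,y,\eta x)=3\sigma(x,y)q(y).$$
This proves the first claim. If $q\ne0$, it shows that $\eta x=0$ implies $x=0$. Put $q_0(y)=\sigma(\eta^{-1}y,y)$ and $w(y)=W(y,y,y,y)$. The same formula then gives both $w=3q_0q$ and $dw=6q\,dq_0$. Hence $q_0\,dq=q\,dq_0$, and $q/q_0$ is constant.
\end{proof}

Let $I^p\subset\Lambda^p$ be the space of $\Sp(1)$--invariant forms. It is zero for odd $p$.

\begin{prop}\label{alg}
The space $K$ has the following properties.
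\begin{itemize}
\item[(a)] If $p=2$, then $K\subset\Sy^2H\oplus\Sy^2E$.
\item[(b)] If $p=3$, then $\Lambda_aK=0$ for $a=1,2,3$.
\item[(c)] If $p=4$, then $K\subset I^4\oplus(\Sy^2H\wedge\eta)$ for a single $\eta\in\Sy^2E$.
\item[(d)] If $p\ge5$, then $K\subset I^p$.
\end{itemize}
\end{prop}

\begin{proof}
Let $x_i,y_i$ be any symplectic basis of $E$, with $\sigma(x_i,y_i)=1$. The vectors $X=hx_1$ and $Y=hy_1+h'x_2$ form a null pair, and $R^0_{X,Y}=2N+\Phi$ with $\Phi=x_1\cdot x_2$. We have $\Phi y_1=x_2$ and $\Phi y_2=x_1$, and $\Phi$ kills the other basis vectors.

Let $u\in K_0$ have type $(r,s)$. Let $Z$ be a list of $r-2$ vectors from $h\otimes x_2^\perp$ and $s$ vectors from $h'\otimes\{x_1,y_1\}^\perp$. These are orthogonal to $X$ and $Y$. Discarding the terms which vanish for reasons of type, we obtain
\begin{equation}\label{test}
2(Nu)(hx_1,h'x_2,Z)+(\Phi u)(hx_1,hy_1,Z)=0 .
\end{equation}
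Note that $x_1,x_2$ can be any two independent orthogonal vectors. A $2$--form on $E$ which vanishes on all such pairs is a multiple of $\sigma$. We now go through the cases of Lemma \ref{list}.

{\bf Cases (i) and (iv).} Here $u$ is the image of an element of $\Lambda^2E$ under an $\Sp(m)$--equivariant map, so $u=\Pi u\in K_0$. Take $Z$ empty in case (i), and $Z=(hx_3,hy_3,h'x_3,h'y_3)$ in case (iv). As a multivector, $Z$ is killed by $N$ and $\Phi$. Thus
$$(Nu)(hx_1,h'x_2,Z)=-u(hx_1,hx_2,Z)=(\Phi u)(hx_1,hy_1,Z),$$
and by \eqref{test} these numbers vanish. In case (i) it follows that $u$ is a multiple of $\om_+$, which proves (a). In case (iv) the first number is $-\om_0^2(Z)\,\zeta(h'x_1,h'x_2)$, with $\om_0^2(Z)\ne0$. So $\zeta$ is a non--zero multiple of $\om_-$. This contradicts $\om_-^2\zeta=0$, because $m\ge3$, and (d) follows.

{\bf Case (ii).} Recall that $\Lambda^3=H\otimes(\Lambda^{2,1}_0E\oplus E)\oplus\Sy^3H\otimes\Lambda^3E$, where $\Lambda^{2,1}_0E$ is the Cartan product of $\Lambda^2_0E$ and $E$ (see \cite{ms}). So $u'=\Pi u\in K_0$ lies in $H\otimes E$, that is,
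$$u'(hx,hy,h'z)=\gamma(x)\sigma(y,z)-\gamma(y)\sigma(x,z)-2\gamma(z)\sigma(x,y)$$
for some $\gamma\in E^*$. With $Z=h'y_2$ we compute
\begin{align*}
(Nu')(hx_1,h'x_2,Z)&=-u'(hx_1,hx_2,h'y_2)+u'(hx_1,hy_2,h'x_2)=-2\gamma(x_1),\\
(\Phi u')(hx_1,hy_1,Z)&=-u'(hx_1,hx_2,h'y_2)-u'(hx_1,hy_1,h'x_1)=2\gamma(x_1).
\end{align*}
By \eqref{test}, $\gamma=0$. Hence $\Pi K=0$. Since $\Lambda_a$ commutes with $\Pi$, and $\Pi$ is the identity on $1$--forms, (b) follows.

{\bf Case (iii).} Let $K'=\{\eta\in\Sy^2E:\om_+\eta\in K\}$. We have to show that $\dim K'\le1$. A complex space of matrices of dimension at least $2$ contains a non--zero singular matrix. So it is enough to prove that a singular $\eta\in K'$ vanishes.

Let $x,y$ be independent and orthogonal, and choose $z$ orthogonal to $y$ with $\sigma(x,z)=1$. For the null pair $X=hx$, $Y=h'y$ we have $R_{X,Y}=W_{x,y}-\lambda\,x\cdot y\in\spp(E)$. Evaluating $R_{X,Y}(\om_+\eta)$ on $(X,Y,hy,hz)$ gives $(R_{X,Y}\eta)(y,y)=0$. Since $(x\cdot y)y=0$, this says that $W(x,y,y,\eta y)=0$. By continuity this holds for all orthogonal $x,y$.

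As $\eta$ is singular, Lemma \ref{quartic} yields $W(\cdot,\cdot,\cdot,\eta\,\cdot)=0$. Therefore $u=\om_+\eta$ satisfies $Wu=0$ and lies in $K_0$. Take $Z=(hx_2,h'y_2)$. From $Nu=2\om_0\eta$ and $\Phi u=\om_+\Phi\eta$ we get
$$(Nu)(hx_1,h'x_2,Z)=-\eta(x_1,x_2)=(\Phi u)(hx_1,hy_1,Z).$$
So \eqref{test} gives $\eta(x_1,x_2)=0$. Letting $x_2$ tend to $x_1$, we obtain $\eta=0$.
\end{proof}

\section{Twistor Forms of Higher Degree}

We can now prove the main result.

\begin{thm}\label{main}
On a quaternion--K\"ahler manifold $M^{4m}$, $m\ge2$, of non--zero scalar curvature, every twistor $p$--form with $3\le p\le4m-3$ is parallel.
\end{thm}

\begin{proof}
Let $u$ be such a form. Using the Hodge star we may assume $p\le2m$.

\begin{lem}
The form $u$ is a section of $I^p$.
\end{lem}

\begin{proof}
For $p\ge5$ this follows from Lemma \ref{int} and Proposition \ref{alg}(d).

Let $p=4$. By Proposition \ref{alg}(c), $u$ is the sum of a section of $I^4$ and a section $u'$ of the parallel sub--bundle $\Sy^2H\otimes\Sy^2E\subset\Lambda^4$, and $u'$ is decomposable at each point. Suppose that $u'\ne0$ somewhere, and write locally $u'=\mu\otimes\eta$ with $\mu$ and $\eta$ nowhere zero.

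By \eqref{tw}, $\nabla u$ lies in a copy of $\Lambda^5\oplus\Lambda^3$. By (W) it has no component of type $\Sy^3E$. Thus for all $l\in H$ and $x\in E$,
$$\eta(x,x)\nabla_{lx}\mu+(\nabla_{lx}\eta)(x,x)\,\mu=0 .$$
The vectors $lx$ with $\eta(x,x)\ne0$ span $T$, so the line $\mathbb C\mu$ is parallel. This is impossible, since the curvature $-\lambda R^H$ acts irreducibly on $\Sy^2H$.

Let $p=3$. By Proposition \ref{alg}(b), $u$ is a section of the parallel bundle $\bigcap_a\ker\Lambda_a$. Hence
\begin{equation}\label{prim}
0=\Lambda_a\nabla_Xu=X\es\Lambda_a\alpha+(\Lambda_a\beta)X+J_aX\es\beta .
\end{equation}
Evaluation on $X$ gives $\beta(X,J_aX)=(\Lambda_a\beta)|X|^2$. Taking the trace, $2\Lambda_a\beta=4m\Lambda_a\beta$. So $\beta(X,J_aX)=0$, that is, $\beta(J_a\cdot,J_a\cdot)=-\beta$ for all $a$. Since $J_3=J_1J_2$, this forces $\beta=0$.

Now \eqref{prim} gives $\Lambda_a\alpha=0$ for all $a$, and hence $\Lambda_a\nabla_X\alpha=0$. As $\alpha$ is closed,
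$$0=\Lambda_ad\alpha=\sum_i[\Lambda_a,e_i\wedge]\nabla_{e_i}\alpha=-\delta_a\alpha .$$
By \eqref{trace} we conclude that $J_au=0$ for all $a$.
\end{proof}

If $p$ is odd, the lemma gives $u=0$. Let $p=2r$. Since $I^p$ is parallel, $\nabla_Xu\in I^p$ for all $X$. It therefore suffices to show that the space
$$\mathcal S=\{(\alpha,\beta)\in\Lambda^{p+1}\oplus\Lambda^{p-1}: X\es\alpha+X\wedge\beta\in I^p\text{ for all }X\}$$
is zero. This $\Sp(1)$--module embeds in $T^*\otimes I^p$, so it is a sum of copies of $H$. Consider $(\alpha,\beta)\in\mathcal S$ of weight $1$. Then $\alpha$ has type $(r+1,r)$, $\beta$ has type $(r,r-1)$, and $\bar N\alpha=0$.

For $X\in V'$ the form $X\es\alpha+X\wedge\beta$ has type $(r+1,r-1)$. Invariant forms have type $(r,r)$, so
$$X\es\alpha=-X\wedge\beta\qquad\text{for all }X\in V'.$$
Lemma \ref{lef}, applied to $V'$ with $t=1$, gives $\alpha=\om_0^r\gamma$ with $\gamma$ of type $(1,0)$. Then $0=\bar N\alpha=r\,\om_0^{r-1}\om_+\gamma$. Since $r+2\le2m$ and $m\ge2$, two applications of (L) give $\gamma=0$. Finally, $X\wedge\beta=0$ for all $X\in V'$ implies $\beta=0$, because $r<2m$.
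\end{proof}

\section{Twistor $2$--Forms}

We keep the assumption $\lambda\ne0$ and begin with two constructions.

For $X=hx$ define an endomorphism $\hat X$ of $H\oplus E$ by
$$\hat Xl=\epsilon(h,l)x\quad(l\in H),\qquad \hat Xz=\lambda\sigma(x,z)h\quad(z\in E),$$
and extend linearly in $X$. It is skew for the symplectic form $\lambda^{-1}\epsilon\oplus\sigma$, and
\begin{equation}\label{hat}
[\hat X,\hat Y]=\lambda R^0_{X,Y},\qquad[\phi,\hat X]=\widehat{\phi X}\quad\text{for }\phi\in\Sy^2H\oplus\Sy^2E .
\end{equation}
Hence the connection $D_X=\nabla_X+\hat X$ has curvature $W$. (It is the connection underlying Swann's hyperk\"ahler cone \cite{sw}.) A real section of the globally defined bundle $\spp(H\oplus E)$ can be written uniquely as
\begin{equation}\label{B}
B=\lambda(\mu+\kappa)-\hat\xi,\qquad \mu\in\Sy^2H,\quad\kappa\in\Sy^2E,\quad\xi\in TM .
\end{equation}
We call $2\kappa-\mu$ the $2$--form \emph{associated} to $B$.

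The second construction is the quotient of \cite{gl}, in arbitrary signature. Let $\mathbb V$ be a quaternionic Hermitian space of quaternionic dimension $m+2$ and any signature, viewed as a complex space with symplectic form $\tau$. Let $\mathbb P$ be the manifold of quaternionic lines $H\subset\mathbb V$ on which the Hermitian form has the sign of $\lambda$. Put $\epsilon=\lambda\tau|_H$. The complexified tangent space of $\mathbb P$ is $\mathrm{Hom}(H,H^\perp)=H\otimes H^\perp$, with metric $\epsilon\otimes\tau$. The trivial connection of $\mathbb V=H\oplus H^\perp$ splits as $\nabla_X+\hat X$, and $\nabla$ induces the Levi--Civita connection of $\mathbb P$.

Let $A$ be an \emph{invertible} skew--Hermitian endomorphism of $\mathbb V$. Consider the set $\mathcal Z$ of all $H\in\mathbb P$ such that $AH$ is non--degenerate and orthogonal to $H$, and $E:=(H\oplus AH)^\perp$ is positive definite. Differentiating the equation $\tau(Al,l)=0$, $l\in H$, shows that $\mathcal Z$ is a submanifold of codimension $3$. Its tangent space is the orthogonal sum of $H\otimes E$ and the non--null Killing direction $A|_H$.

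Let $M_A$ be any local quotient of $\mathcal Z$ by the flow $e^{tA}$. Its Levi--Civita connection is obtained by horizontal projection, so it is the tensor product of the projected connections on $H$ and $E$. Since $A$ has no component from $H$ to $H$, the curvature of $H$ is unchanged in the quotient. Thus $M_A$ is a Riemannian quaternion--K\"ahler manifold of dimension $4m$ with constant $\lambda$. The compression of $A^{-1}$ to $H\oplus E$ descends to $M_A$, and we denote its associated $2$--form by $u_A$.

\begin{thm}\label{two}
Let $M^{4m}$, $m\ge2$, be quaternion--K\"ahler with non--zero scalar curvature. A $2$--form $u$ on $M$ is a twistor form if and only if one of the following mutually exclusive conditions holds.
\begin{itemize}
\item[(I)] The form $u$ is associated to a $D$--parallel section $B$ of $\spp(H\oplus E)$. In this case $B$ is locally a sum of symmetric products of $D$--parallel sections of $H\oplus E$.
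\item[(II)] The pair $(M,u)$ is everywhere locally isomorphic to a pair $(M_A,u_A)$.
\end{itemize}
\end{thm}

\begin{proof}
For forms assumed to lie in $\Sy^2H\oplus\Sy^2E$, the equations of the next lemma are due, in different notation, to David \cite{d}, following \cite{dp}. Proposition \ref{alg} removes that assumption. We include the short derivation.

\begin{lem}\label{prol}
A $2$--form $u$ is a twistor form if and only if $u=2\kappa-\mu$ with $\kappa\in\Sy^2E$ and $\mu\in\Sy^2H$, and $\phi:=\mu+\kappa$ satisfies
\begin{equation}\label{first}
\nabla_X\phi=R^0_{X,\xi}
\end{equation}
for some vector field $\xi$. In this case $\beta=\xi$ and $\alpha=\sum_a\om_a\wedge J_a\xi$. Moreover, $\Psi:=\nabla\xi+\lambda\phi$ is a section of $\Sy^2E$, and
\begin{equation}\label{second}
\nabla_X\Psi=W_{X,\xi},\qquad W(x,y,y,\kappa y)=-\sigma(x,y)\Psi(y,y).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{real},
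$$X\es\sum_a\om_a\wedge J_a\xi+X\wedge\xi=2R^E_{X,\xi}-R^H_{X,\xi}.$$
So \eqref{first} implies \eqref{tw}. Conversely, a twistor form lies in $\Sy^2H\oplus\Sy^2E$ by Proposition \ref{alg}(a). Put $\xi=\beta$ and $\alpha'=\alpha-\sum_a\om_a\wedge J_a\xi$. Then $X\es\alpha'\in\Sy^2H\oplus\Sy^2E$ for all $X$. So for each $h\in H$ there is a $1$--form $\theta_h$ with $\alpha'(X,hx,hy)=\sigma(x,y)\theta_h(X)$.

Given $z$, choose $x,y$ orthogonal to $z$ with $\sigma(x,y)=1$. Then $\theta_h(hz)=\alpha'(hy,hz,hx)=0$. Thus $\alpha'(hz,hx,hy)=0$ for all $h,x,y,z$. Differentiating in $h$ in a direction $h'$, and making the same choice of $x,y$, gives $\theta_h(h'z)=0$. Hence $\theta_h=0$ for all $h$, so $\alpha'=0$. This proves \eqref{first}.

Differentiating \eqref{first} gives $[R_{X,Y},\phi]=-R^0_{\nabla_X\xi,Y}-R^0_{X,\nabla_Y\xi}$. By \eqref{R} and the invariance of $R^0$, this can be rewritten as
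$$R^0_{\Psi X,Y}+R^0_{X,\Psi Y}=[\kappa,W_{X,Y}].$$
The $\Sy^2H$--part says that $\Psi$ preserves each $\om_a$, so $\Psi\in\Sy^2E$. The other part then reads $[\Psi,x\cdot y]=[\kappa,W_{x,y}]$. Evaluating both sides as quadratic forms on $y$ gives the second equation of \eqref{second}. Finally, $\nabla\xi$ is skew, so $\xi$ is Killing and $\nabla_X(\nabla\xi)=R_{X,\xi}$. This gives the first equation.
\end{proof}

For $B$ as in \eqref{B}, the relations \eqref{hat} give
$$D_XB=\lambda(\nabla_X\phi-R^0_{X,\xi})-\widehat{\Psi X}.$$
So the forms associated to parallel sections are exactly the twistor forms with $\Psi\equiv0$. For these, \eqref{second} and Lemma \ref{quartic} show that $W$ annihilates $\hat\xi H$ and $\kappa E$. The image $\mathcal P$ of $B$ is therefore a flat $D$--parallel sub--bundle. As $B$ is a parallel section of $\Sy^2\mathcal P$, the second statement of (I) follows.

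\begin{lem}\label{dich}
If $\Psi\not\equiv0$, then $\kappa$ is everywhere invertible and $\Psi=c\,\kappa^{-1}$ for a nowhere vanishing real function $c$. Moreover
\begin{equation}\label{closed}
W_{X,Y}=c\left(g(\kappa^{-1}X,Y)\kappa^{-1}-\kappa^{-1}R^E_{X,Y}\kappa^{-1}\right),\qquad dc(X)=c\,g(\kappa^{-1}X,\xi).
\end{equation}
\end{lem}

\begin{proof}
Let $U$ be a connected component of $\{\Psi\ne0\}$. On $U$, Lemma \ref{quartic} gives $\Psi=c\,\kappa^{-1}$ and, after polarization, the formula for $W$. Substituting both into $\nabla_X\Psi=W_{X,\xi}$ and using $\nabla_X\kappa=R^E_{X,\xi}$, we get the formula for $dc$.

With determinant and trace taken on $E$, the logarithmic derivative of $\det\kappa$ along $X$ is $\mathrm{tr}(\kappa^{-1}R^E_{X,\xi})=-2g(\kappa^{-1}X,\xi)$. So $c^2\det\kappa$ is a non--zero constant on $U$. The function $c=\frac1{2m}\mathrm{tr}(\kappa\Psi)$ extends continuously to $\overline U$, and hence has no zero there. Thus $\Psi\ne0$ on $\overline U$, and $U=M$.
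\end{proof}

\begin{lem}\label{model}
Each $u_A$ is a twistor form with $\Psi\ne0$. Every real quadruple $(\mu,\xi,\kappa,c)$ with $\kappa$ invertible and $c\ne0$ occurs at some point of some $M_A$.
\end{lem}

\begin{proof}
The skew map $A^{-1}$ sends $AH$ to $H$, so it has no component between $E$ and $AH$. On the line $H$ we have $\tau(Al,Al')=-f^{-1}\tau(l,l')$ for a real function $f\ne0$. Writing the compression of $A^{-1}$ as in \eqref{B}, we get for $l\in H$ and $z\in E$:
\begin{equation}\label{block}
A^{-1}l=\lambda\mu l-\hat\xi l+fAl,\qquad A^{-1}z=\lambda\kappa z-\hat\xi z,\qquad A^{-1}(Al)=l .
\end{equation}

Along a horizontal vector $X$, the trivial connection is $\nabla_X+\hat X+S_X$. Here $\nabla$ preserves $H$, $E$ and $AH$, while $S_X$ kills $H$ and exchanges $E$ and $AH$. Since $A$ is constant, $S_X(Al)=A_E\hat Xl$, where $A_E$ is the compression of $A$ to $E$. Since $A^{-1}$ is constant,
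$$\nabla_XA^{-1}+[\hat X+S_X,A^{-1}]=0 .$$
By \eqref{block}, $S_X$ does not contribute to the blocks $H\to H$ and $E\to E$. These two blocks are therefore \eqref{first}, and $u_A$ is a twistor form. The block $H\to E$ gives $\Psi=fA_E$. Applying $A$ to the second equation of \eqref{block} and projecting to $E$ gives $\lambda A_E\kappa=\mathrm{id}$. Thus $\Psi=c\,\kappa^{-1}$ with $c=f/\lambda$.

Conversely, let a quadruple be given and put $f=\lambda c$. Let $\tilde H$ be a second copy of $H$, and equip $\mathbb V=H\oplus E\oplus\tilde H$ with
$$\tau=\lambda^{-1}\epsilon\oplus\sigma\oplus\bigl(-(\lambda f)^{-1}\epsilon\bigr).$$
The right hand sides of \eqref{block}, with $Al$ replaced by the copy $\tilde l$ of $l$, define a skew--Hermitian endomorphism. It is invertible because $f\ne0$ and $\kappa$ is invertible. Let $A$ be its inverse. Then $Al=\tilde l$, the line $H$ lies in $\mathcal Z$, and $u_A$ has the given data there.
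\end{proof}

It remains to show that $\Psi\not\equiv0$ implies (II). We argue by a closed system of structure equations, in the spirit of Bryant's study of Bochner--K\"ahler metrics \cite{br}. By \eqref{first}, \eqref{closed} and $\nabla\xi=c\,\kappa^{-1}-\lambda\phi$, both $R$ and the covariant derivative of $(\mu,\xi,\kappa,c)$ are universal functions of $(\mu,\xi,\kappa,c)$. Hence the value of this quadruple at a point $o$ determines all the tensors $\nabla^jR$ at $o$.

By Lemma \ref{model}, the same value occurs on some $M_A$. Einstein metrics are analytic in normal coordinates \cite[Chapter 5]{be}. So the identification of the two tangent spaces extends to a local isometry \cite[Theorem VI.7.2]{kn}, which preserves the parallel quaternionic structures. The two quadruples solve the same ordinary differential equation along radial geodesics, with the same initial value. They therefore correspond, and so do $u$ and $u_A$.
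\end{proof}

\begin{rem}
{\rm The form $u_A$ is parallel if and only if $A^2$ is scalar. Indeed, if it is parallel, then $\xi=0$, $\mu=0$ and $\Psi=\lambda\kappa$, so \eqref{block} gives $A^{-2}=f$. Conversely, if $A^2$ is scalar, then $A^{-1}H=AH$ and $\xi=0$. Take $\mathbb V$ positive definite and $A=\mathrm{diag}(ia_0,\dots,ia_{m+1})$, with positive integers $a_j$ that are not all equal. The corresponding compact orbifolds of \cite{gl} then carry a non--parallel twistor $2$--form, although $W$ vanishes nowhere. So the characterization of $\HP^m$ in \cite{dp} has no local analogue.}
\end{rem}

\section{Killing Forms and Compact Manifolds}

\begin{thm}\label{kill}
On a quaternion--K\"ahler manifold $M^{4m}$, $m\ge2$, of non--zero scalar curvature, every Killing $p$--form with $p\ge2$ is parallel.
\end{thm}

\begin{proof}
The case $p=4m$ is trivial, and Theorem \ref{main} covers $3\le p\le4m-3$. For $p=2$ and $p=4m-2$ we consider a twistor $2$--form with $\beta=0$ or $\alpha=0$. By Lemma \ref{prol} it suffices to see that $\xi=0$. This is clear if $\beta=0$. If $\alpha=0$, it follows from $\alpha(X,J_1X,J_1\xi)=|X|^2|\xi|^2$, which holds for $X$ orthogonal to the quaternionic span of $\xi$.

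For $p=4m-1$, the Hodge dual is a vector field $\xi$ with $\nabla_X\xi=fX$ for some function $f$. Then $R_{X,Y}\xi=df(X)Y-df(Y)X$. For $X=hx$ and $Y=hy$, with $x,y$ independent and orthogonal, we have $R_{X,Y}=0$. Hence $df=0$. It follows that $\mathrm{Ric}(\xi)=0$, so $\xi=0$.
\end{proof}

\begin{rem}
{\rm The last argument also recovers the known situation in degree $1$, and dually in degree $4m-1$. On an Einstein manifold, the divergence $f$ of a conformal vector field satisfies $\nabla df=-\frac{\mathrm{scal}}{n(n-1)}fg$. So $df$ is a closed conformal field and vanishes. Thus $f=0$, and twistor $1$--forms are Killing.

Both hypotheses of Theorems \ref{main} and \ref{kill} are needed. For $m=1$, the sphere $S^4$ has non--parallel Killing $2$--forms. On flat space, or on any hyperk\"ahler cone, the contraction of a non--zero parallel $(p+1)$--form with the Euler field is a non--parallel Killing $p$--form.}
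\end{rem}

\begin{thm}\label{comp}
Let $M^{4m}$, $m\ge2$, be a compact quaternion--K\"ahler manifold of arbitrary scalar curvature, and let $2\le p\le4m-2$. Then $M$ carries a non--parallel twistor $p$--form if and only if $M$ is homothetic to $\HP^m$ and $p\in\{2,4m-2\}$.
\end{thm}

\begin{proof}
The case $\lambda=0$ is Proposition \ref{flat} below. If $\lambda\ne0$, Theorem \ref{main} and the Hodge star reduce the problem to $p=2$. In that degree, non--parallel is the same as non--Killing by Theorem \ref{kill}. By \cite[Theorem 1]{dp}, a compact quaternion--K\"ahler manifold of dimension at least $8$ has a twistor $2$--form which is not Killing if and only if it is homothetic to $\HP^m$.
\end{proof}

\appendix
\section{The compact Ricci--flat case}

This case lies within the scope of the study of twistor forms on compact K\"ahler manifolds in \cite{msk,ns}. The following direct argument is shorter.

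\begin{prop}\label{flat}
If $M$ is compact and $\lambda=0$, every twistor $p$--form with $1\le p\le 4m-1$ is parallel.
\end{prop}

\begin{proof}
A finite cover of $M$ is the product of a flat torus and a simply connected manifold \cite[Chapter 6]{be}. Its holonomy is connected, hence contained in $\Sp(m)$. So we may assume that the $J_a$ are global and parallel. Put $d_0=d$ and $\delta_0=\delta$. The K\"ahler identities and their conjugates under $\Sp(1)$ say that, for $0\le a,b\le3$,
$$d_ad_b+d_bd_a=0,\qquad d_a\delta_b+\delta_bd_a=\begin{cases}\Delta&\text{if }a=b,\\0&\text{if }a\ne b.\end{cases}$$
The images of $d_a$ and $\delta_a$ are $L^2$--orthogonal. So \eqref{trace} gives $d_a\beta=0$ and $\delta_a\alpha=0$ for $a=1,2,3$.

From \eqref{tw} we get $d_1u=J_1\alpha-2\om_1\wedge\beta$. We apply $d$, and use $du=(p+1)\alpha$ and $[J_1,d]=d_1$, to obtain
$$p\,d_1\alpha=2\om_1\wedge d\beta .$$
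It follows that $p\,d_2d_1\alpha=-2\om_1\wedge dd_2\beta=0$. Also $\delta_2d_1\alpha=-d_1\delta_2\alpha=0$. So $d_1\alpha$ is harmonic, and it vanishes because it lies in the image of $d_1$. Together with $\delta_1\alpha=0$, this shows that the exact form $\alpha$ is harmonic. Hence $\alpha=0$. The same argument applied to $*u$ gives $\beta=0$.
\end{proof}

\end{document}
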